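\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\EINV}{\mathrm{EINV}}
\newcommand{\dq}{/\!\!/}
\newcommand{\eps}{\varepsilon}
\let\defn\textbf

\begin{document}

\title{Simultaneous and compact ergodic decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for a Borel action of a locally compact second-countable group, and a countable-dimensional space of Radon--Nikodym cocycles, one topological ergodic decomposition realizes the measure-theoretic ergodic decompositions of all the cocycles at once, with at most one regular measure class on each component.  This extends a theorem of Chen on invariant measures for countable groups, and the bound on the dimension is optimal.  We also show that by changing the action generating a countable Borel equivalence relation, one can make every component carry exactly one regular invariant measure, and make all components but one locally compact (compact, when the measure is finite).
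\end{abstract}

\section{Introduction}

In this paper, we strengthen in two directions a theorem of Chen \cite{Che} comparing topological and measure-theoretic ergodic decompositions.

Let a group $G$ act continuously on a Polish space $X$.  Grouping together the points with the same orbit closure partitions $X$ into invariant $G_\delta$ sets, the \defn{components} of the \defn{topological ergodic decomposition} $X \dq G$.  A $\sigma$-finite measure is \defn{regular} if some open set has finite positive measure.  Chen \cite[Theorem~1.1]{Che} proved that a Borel action of a countable group is continuous for cofinally many Polish topologies in which each component carries at most one regular invariant measure up to scaling, and that this measure depends on the component in a Borel way.  Off a compressible set, this recovers the uniform ergodic decomposition of Farrell and Varadarajan.

In Sections~\ref{sec:sep} and~\ref{sec:top}, we pass to quasi-invariant measures.  Given a Borel cocycle $c : G \times X \to \R$, a measure is \defn{$c$-conformal} if its Radon--Nikodym cocycle is $e^c$.  For a single cocycle, the measure-theoretic decomposition is due to Ditzen \cite{Dit} for countable groups, and to Greschonig--Schmidt \cite{GS} for locally compact groups.  These results do not compare the measures belonging to different members of a continuous family, such as the family $\{\beta c \mid \beta \in \R\}$ describing one system at all temperatures.  We show that a single decomposition serves for the whole family.  The following is a short form of Theorem~\ref{thm:main}; an \defn{$\A$-conformal} measure is one which is $c$-conformal for some $c \in \A$.

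\begin{theorem}
\label{thm:intro-main}
Let $G \curvearrowright X$ be a Borel action of a locally compact second-countable group, and let $\A$ be a real affine space of Borel cocycles of finite or countable dimension.  For cofinally many Polish topologies which generate the Borel sets of $X$ and make the action continuous:
\begin{itemize}
\item  On each component, all regular $\A$-conformal measures are ergodic and mutually equivalent.  Two of them with the same cocycle are proportional.
\item  The set $R$ of components carrying such a measure, and the set $P$ of those carrying a finite one, are clopen in the Polish space $X \dq G$.
\item  There is a Borel choice of such a measure for each component in $R$.  It gives a bijection from $R$ to the set of equivalence classes of ergodic regular $\A$-conformal measures.
\end{itemize}
\end{theorem}

Chen's theorem is the case where $G$ is countable and $\A = \{0\}$.  The main new step is to read off the cocycle from a typical point.  For instance, when $G$ is countable, any cocycle $c$ is a Borel coboundary on one part of $X$, while on the remaining part a single Borel function equals $\beta$ almost everywhere for every $\beta$ and every $\beta c$-conformal probability measure (Corollary~\ref{cor:temp}).  For Gibbs measures of translation-invariant lattice interactions, such functions are provided by consistent estimators \cite{Com}; here no structure is assumed.

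The natural hope would be to drop the bound on the dimension, or to treat all continuous cocycles at once.  This fails for \emph{every} non-smooth action of a countable group.  Indeed, for such an action, every analytic subspace of $\R^\N$ of uncountable dimension parametrizes a counterexample (Proposition~\ref{prop:sharp}).

In Section~\ref{sec:cpt}, we return to invariant measures on a countable Borel equivalence relation $E$.  In Chen's decomposition the components are only Polish, and some of them carry no regular measure.  Neither feature can be avoided for a fixed action (Remark~\ref{rmk:fixed}).  Much more is possible if we may choose the action generating $E$; see Theorem~\ref{thm:cpt} and Corollary~\ref{cor:lc}.  We write $\EINV_E$ for the space of ergodic invariant probability measures.

\begin{theorem}
\label{thm:intro-cpt}
Let $(X, E)$ be a countable Borel equivalence relation.  Then $E$ is generated by an action of a countable group, continuous for a Polish topology with the given Borel sets, such that \emph{every} component carries exactly one regular invariant measure up to scaling, and all components with at most one exception are locally compact.  Moreover, either of the following can be arranged.
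\begin{itemize}
\item  The ergodic regular invariant measures are exactly those of a prescribed topology, taken from a cofinal class of the topologies in Chen's theorem.
\item  Provided $E$ is aperiodic and not compressible, all these measures are finite, the resulting map from the space of components to $\EINV_E$ is a homeomorphism, and all components with at most one exception are Cantor sets.
\end{itemize}
\end{theorem}

The last clause is an orbit equivalence analogue of the Jewett--Krieger theorem \cite{Jew,Kri} and of its non-ergodic form \cite{Han}.  It requires no amenability, treats all invariant probability measures together, and neither adds nor discards points.  The exceptional component disappears if a compressible set may be discarded.  We do not remove it otherwise: that would give a compact action realization, in the sense of Frisch--Kechris--Shinko--Vidny\'anszky \cite{FKSV}, of every aperiodic uniquely ergodic relation.

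Two lemmas on the Cantor space, used in Section~\ref{sec:cpt}, are proved in the appendix.

\section{Separating conformal measures}
\label{sec:sep}

Throughout, a \defn{measure} is a nonzero $\sigma$-finite Borel measure, and two measures are \defn{equivalent} if they have the same null sets.  Let $G \curvearrowright X$ be a Borel action on a standard Borel space.  A \defn{cocycle} is a Borel map $c : G \times X \to \R$ such that $c(gh, x) = c(g, hx) + c(h, x)$ for all $g, h, x$.  A Borel function $b$ on $X$ has the \defn{coboundary} $\partial b(g, x) := b(gx) - b(x)$.  A measure $\mu$ is \defn{$c$-conformal} if
\begin{equation}
\label{eq:conf}
\int f \,d\mu = \int f(gx)\, e^{c(g,x)} \,d\mu(x)
\end{equation}
for all $g \in G$ and Borel $f \ge 0$.  In that case $\mu$ is quasi-invariant, $\mu$ determines each $c(g, \cdot)$ almost everywhere, and $e^b \mu$ is $(c + \partial b)$-conformal.

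In this section, the acting group is a countable group $\Gamma$.  Fix cocycles $c_0, \dotsc, c_d$, and put
\[
\vec c := (c_1, \dotsc, c_d), \qquad c^\theta := c_0 + \langle \theta, \vec c\, \rangle \quad (\theta \in \R^d).
\]

\begin{theorem}
\label{thm:sep}
For every Borel $S \subseteq X$, there is a $\Gamma$-invariant Borel map $q : X \to 2^\N$ with the following property.  Let $\theta, \theta' \in \R^d$, let $\mu$ be $c^\theta$-conformal with $0 < \mu(S) < \infty$, and let $\nu$ be $c^{\theta'}$-conformal with $\nu(S) < \infty$.  If $\mu, \nu$ are concentrated on the same fiber of $q$, then they are equivalent.
\end{theorem}

Countably many invariant Borel maps into standard Borel spaces can be coded by a single invariant Borel map into $2^\N$, so we will simply list the maps which $q$ should record.  We always record the indicator function of $\Gamma S$.  The fiber in the statement is then contained in $\Gamma S$, so that also $\nu(S) > 0$.

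\subsection{Weighted comparison}

Our tool is a weighted form of the greedy matching behind the comparability lemma of Becker--Kechris \cite[4.5.1]{BK}; for related weighted constructions, see \cite[\S4]{Che} and \cite{Mil}.  It will be essential that the weight need not be the cocycle of the measure against which we integrate.

\begin{lemma}
\label{lm:greedy}
Let $a, b : X \to [0, \infty)$, $w : \Gamma \times X \to \R$ and $H \subseteq \Gamma \times X$ be Borel.  There is a Borel $\phi : \Gamma \times X \to [0, \infty)$, vanishing off $H$, such that the functions
\[
u(x) := \sum_\gamma \phi(\gamma, x), \qquad
v(y) := \sum_\gamma \phi(\gamma, \gamma^{-1} y)\, e^{-w(\gamma, \gamma^{-1} y)}
\]
satisfy $u \le a$, $v \le b$, and
\begin{equation}
\label{eq:max}
(\gamma, x) \in H \implies u(x) = a(x) \ \text{ or } \ v(\gamma x) = b(\gamma x).
\end{equation}
For every cocycle $c$ and $c$-conformal $\mu$, we have
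\begin{equation}
\label{eq:mass}
\int v \,d\mu = \int \sum_\gamma \phi(\gamma, x)\, e^{(c-w)(\gamma, x)} \,d\mu(x).
\end{equation}
\end{lemma}
\begin{proof}
List $\Gamma$ without repetition as $\gamma_0, \gamma_1, \dotsc$, and let $u_n, v_n$ be the partial sums over $\gamma_0, \dotsc, \gamma_{n-1}$.  Recursively put
\[
\phi(\gamma_n, x) := 1_H(\gamma_n, x) \min\bigl\{ (a - u_n)(x),\ e^{w(\gamma_n, x)} (b - v_n)(\gamma_n x) \bigr\}.
\]
This step keeps $u_{n+1} \le a$ and $v_{n+1} \le b$.  If $(\gamma_n, x) \in H$, it achieves one of the equalities in \eqref{eq:max}, which then persists.  To get \eqref{eq:mass}, apply \eqref{eq:conf} to each summand of $v$.
\end{proof}

We first dispose of the known case of one cocycle (cf.\ \cite{Dit}).

\begin{lemma}
\label{lm:one}
Theorem~\ref{thm:sep} holds for $d = 0$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be a countable algebra generating the Borel subsets of $S$.  For $A \in \mathcal B$ and rational $r > 0$, apply Lemma~\ref{lm:greedy} with $a = 1_A$, $b = r 1_S$, $w = c_0$ and $H = \Gamma \times X$.  Put $D_{A,r} := \Gamma \{u < a\}$.  Then $u = a$ off $D_{A,r}$, and $v = b$ on $D_{A,r}$ by \eqref{eq:max}.  For $c_0$-conformal $\mu$, \eqref{eq:mass} gives $\int u \,d\mu = \int v \,d\mu$.  Hence $\mu(A) \ge r \mu(S)$ if $D_{A,r}$ is conull, and $\mu(A) \le r \mu(S)$ if it is null.

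Let $q$ record the indicators of all the $D_{A,r}$.  For $\mu, \nu$ as in the theorem, we get $\mu(A)/\mu(S) = \nu(A)/\nu(S)$ for all $A \in \mathcal B$.  So $\mu, \nu$ are proportional on $S$, hence on $\Gamma S$ by conformality.
\end{proof}

\subsection{Recovering the parameter}

Let $F(\R^d)$ be the Effros Borel space of closed subsets of $\R^d$.

\begin{proposition}
\label{prop:param}
Let $d \ge 1$, and let $S \subseteq X$ be Borel.  There are an invariant Borel map $\Theta : X \to F(\R^d)$ and countably many Borel sets $S_j \subseteq S$ such that:
\begin{enumerate}
\item[(a)]  if $\mu$ is $c^\theta$-conformal and $\mu(S) < \infty$, then $\theta \in \Theta(x)$ for $\mu$-a.e.\ $x$;
\item[(b)]  if $x \in \Gamma S \setminus \bigcup_j \Gamma S_j$, then $\Theta(x)$ is contained in an affine hyperplane;
\item[(c)]  on $\Gamma S_j$ we have $\vec c = \partial \vec b_j$, for a Borel map $\vec b_j : \Gamma S_j \to \R^d$ which is bounded on $S_j$.
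\end{enumerate}
\end{proposition}
\begin{proof}
For each triple $t = (m, \xi, \eps) \in \Q^d \times \Q^d \times \Q_{>0}$, consider the open balls and the open cone
\[
B_t^\pm := \{\theta \mid |\theta - (m \pm \xi)| < \eps\}, \qquad
\Sigma_t := \{z \in \R^d \mid \langle \xi, z \rangle > 2 \eps |z|\}.
\]
For $n \ge 1$, let $u_{t,n}, v_{t,n}$ be given by Lemma~\ref{lm:greedy} with $a = b = 1_S$, $w = c^m$, and
\[
H = H_{t,n} := \{(\gamma, x) \mid \vec c\,(\gamma, x) \in \Sigma_t,\ |\vec c\,(\gamma, x)| \ge n\}.
\]
Define invariant Borel sets
\[
Z_t^+ := \{x \mid \forall \gamma\ \lim_n u_{t,n}(\gamma x) = 0\}, \qquad
Z_t^- := \{x \mid \forall \gamma\ \lim_n v_{t,n}(\gamma x) = 0\}.
\]
Let $\Theta(x)$ be the complement in $\R^d$ of the union of those $B_t^+$ with $x \notin Z_t^+$ and those $B_t^-$ with $x \notin Z_t^-$.  A compact set misses $\Theta(x)$ iff finitely many of these balls cover it, which is a Borel condition on $x$.  Since open subsets of $\R^d$ are $\sigma$-compact, $\Theta$ is Borel.

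Let $\mu, \theta$ be as in (a).  If $\theta \in B_t^+$, then $c^\theta - c^m = \langle \theta - m, \vec c\, \rangle \ge \eps n$ on $H_{t,n}$, so by \eqref{eq:mass},
\[
e^{\eps n} \int u_{t,n} \,d\mu \le \int v_{t,n} \,d\mu \le \mu(S).
\]
Thus $\sum_n u_{t,n}$ is integrable, and $Z_t^+$ is conull by quasi-invariance.  If $\theta \in B_t^-$, then $c^\theta - c^m \le -\eps n$ on $H_{t,n}$, so
\[
\int v_{t,n} \,d\mu \le e^{-\eps n} \int u_{t,n} \,d\mu \le e^{-\eps n} \mu(S),
\]
and $Z_t^-$ is conull.  As there are only countably many triples, (a) follows.

The sets $S_j$ are indexed by the pairs $j = (T, N)$, where $N \ge 1$ and $T$ is a finite set of triples whose cones cover $\R^d \setminus \{0\}$:
\[
S_{T,N} := \{x \in S \mid u_{t,N}(x) < 1 \text{ and } v_{t,N}(x) < 1 \text{ for all } t \in T\}.
\]
If $x, \gamma x \in S_{T,N}$, then by \eqref{eq:max} the pair $(\gamma, x)$ lies in no $H_{t,N}$ with $t \in T$.  Hence $|\vec c\,(\gamma, x)| < N$.  Now the usual formula for bounded cocycles applies: for $x \in \Gamma S_{T,N}$ and $1 \le i \le d$, put
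\[
b_i(x) := -\sup \{c_i(\gamma, x) \mid \gamma x \in S_{T,N}\}.
\]
We have $|b_i| \le N$ on $S_{T,N}$.  From $c_i(\gamma, \delta x) = c_i(\gamma\delta, x) - c_i(\delta, x)$, we get $b_i(\delta x) = b_i(x) + c_i(\delta, x)$; in particular $b_i$ is finite.  This proves (c).

For (b), suppose $\Theta(x)$ lies in no affine hyperplane; by invariance, we may assume $x \in S$.  Given a unit vector $z$, there are $\theta^\pm \in \Theta(x)$ and a rational $\eps > 0$ with $\langle \theta^+ - \theta^-, z \rangle > 6\eps$.  Choose $m, \xi \in \Q^d$ at distance less than $\eps/2$ from $(\theta^+ + \theta^-)/2$ and $(\theta^+ - \theta^-)/2$ respectively, and let $t = (m, \xi, \eps)$.  Then $z \in \Sigma_t$ and $\theta^\pm \in B_t^\pm$, and the latter forces $x \in Z_t^+ \cap Z_t^-$.  By compactness of the unit sphere, the cones of a finite set $T$ of such triples cover $\R^d \setminus \{0\}$.  Then $x \in S_{T,N}$ for all large $N$.
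\end{proof}

Taking $d = 1$ and $S = X$, we obtain:

\begin{corollary}
\label{cor:temp}
For any cocycles $c_0, c$, there are an invariant Borel set $B$ on which $c$ is a Borel coboundary, and an invariant Borel function $\hat\beta : X \setminus B \to \R$, such that for every $\beta \in \R$ and every $(c_0 + \beta c)$-conformal probability measure, $\hat\beta = \beta$ almost everywhere on $X \setminus B$.  \qed
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
We use induction on $d$, for all choices of the cocycles and of $S$.  The base case is Lemma~\ref{lm:one}.  Let $d \ge 1$, and take $\Theta, S_j, \vec b_j$ from Proposition~\ref{prop:param}.

To each nonempty closed $F \subseteq \R^d$ contained in an affine hyperplane, assign in a Borel way an affine map $\ell_F : \R^{d-1} \to \R^d$ whose image contains $F$.  To do so, take Borel selectors $s_n(F)$ enumerating a dense subset of $F$ \cite[12.13]{Kec}, and parametrize the affine hull of the first $d$-tuple of them whose hull contains all the $s_n(F)$.  For all other $F$, put $\ell_F := 0$.  Since $\Theta$ is invariant,
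\[
\tilde c^{\,\eta}(\gamma, x) := c_0(\gamma, x) + \langle \ell_{\Theta(x)}(\eta), \vec c\,(\gamma, x) \rangle \qquad (\eta \in \R^{d-1})
\]
is an affine family of cocycles with $d-1$ parameters.  Let $\tilde q$ be given by the induction hypothesis for this family and $S$.  Let $q_j$ be given by Lemma~\ref{lm:one} for $c_0$ and $S_j$.  Let $q$ record $\Theta$, $\tilde q$, all the $q_j$, and the indicators of all the $\Gamma S_j$.

Let $\mu, \nu$ be as in the theorem.  Suppose first that their common fiber lies in some $\Gamma S_j$.  By (c), the measures $e^{-\langle \theta, \vec b_j \rangle} \mu$ and $e^{-\langle \theta', \vec b_j \rangle} \nu$ are $c_0$-conformal, and give $S_j$ finite positive measure.  They are equivalent by the choice of $q_j$, hence so are $\mu, \nu$.

Otherwise, by (b), the constant value $F$ of $\Theta$ on the fiber lies in an affine hyperplane.  By (a), $\theta, \theta' \in F$, so $\theta = \ell_F(\eta)$ and $\theta' = \ell_F(\eta')$ for some $\eta, \eta'$.  Then $\mu$ is $\tilde c^{\,\eta}$-conformal and $\nu$ is $\tilde c^{\,\eta'}$-conformal, and they are equivalent by the choice of $\tilde q$.
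\end{proof}

\section{Topological versus conformal ergodic decompositions}
\label{sec:top}

Let $G$ be a locally compact second-countable group with a Borel action on a standard Borel space $X$, and fix a countable dense subgroup $\Gamma \le G$.  Following \cite{Che}, we call a Polish topology on $X$ \defn{good} if it has the given Borel sets and the action is continuous.  A property holds for \defn{cofinally many} good topologies if each good topology has a good refinement with that property.

We use the following results of Becker--Kechris \cite[\S\S5.1--5.2]{BK}: good topologies exist, and each has a good refinement in which countably many given invariant Borel sets are clopen.  The join of an increasing sequence of good topologies is good, by \cite[13.3]{Kec}.

For a good topology, let $p : X \to X \dq G$ send each point to its component.  With the quotient topology, $X \dq G$ is quasi-Polish and $p$ is open \cite[\S2]{Che}; in particular, $X \dq G$ has a finer Polish topology with the same Borel sets.  If an open set $U$ meets a component $C$, then $C \subseteq GU = \Gamma U$.  So $U$ has positive measure for every quasi-invariant measure \defn{on} $C$, i.e., concentrated on $C$.

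Let $\A$ be a nonempty affine space of cocycles of at most countable dimension.  Choose cocycles $c_0, c_1, \dotsc$ so that $\A$ consists of the $c^\theta = c_0 + \sum_{i=1}^d \theta_i c_i$, for $d \in \N$ and $\theta \in \R^d$.

\begin{theorem}
\label{thm:main}
For cofinally many good topologies on $X$:
\begin{enumerate}
\item[(i)]  $X \dq G$ is Polish;
\item[(ii)]  on each component, the regular $\A$-conformal measures are ergodic and mutually equivalent, and any two which are conformal for the same cocycle are proportional;
\item[(iii)]  the set $R$ of components carrying a regular $\A$-conformal measure, and the set $P$ of those carrying an $\A$-conformal probability measure, are clopen;
\item[(iv)]  there are an open $S \subseteq X$ with $p(S) = R$ and $p^{-1}(P) \subseteq S$, and a Borel assignment $R \ni C \mapsto (\theta_C, \mu_C)$, such that $\mu_C$ is a $c^{\theta_C}$-conformal measure on $C$ and $\mu_C(S) = 1$.  Every ergodic regular $\A$-conformal measure is equivalent to exactly one $\mu_C$.
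\end{enumerate}
\end{theorem}

\begin{remark}
In (iv), ``Borel'' means that $C \mapsto \theta_C \in \bigsqcup_d \R^d$ is Borel, as is $C \mapsto \mu_C(A)$ for each Borel $A$.  For countable $G$ and $\A = \{0\}$, we recover \cite[Theorem~3.2]{Che}.  Equivalence cannot be improved to proportionality throughout (ii), since two members of $\A$ may differ by the coboundary of a bounded function.  Local compactness cannot simply be omitted, by Kolmogorov's example: the nondegenerate Bernoulli measures on $2^\N$ are all concentrated on one orbit of the full symmetric group.
\end{remark}

The proof has three steps.  We first obtain (ii), by combining Theorem~\ref{thm:sep} with a closing-off argument as in \cite{Che}.  We then show that the sets in (iii) are Borel.  Finally, we refine the topology of the quotient.

\begin{lemma}
\label{lm:haar}
For each $\Gamma$-invariant Borel $q : X \to 2^\N$, there is a $G$-invariant Borel $q^* : X \to 2^\N$ which equals $q$ almost everywhere for every $G$-quasi-invariant measure.
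\end{lemma}
\begin{proof}
This is the standard averaging argument.  It is enough to treat a $\Gamma$-invariant Borel set $A$.  For each $x$, the set $\{g \mid gx \in A\}$ is invariant under left translation by the dense subgroup $\Gamma$, hence is Haar null or conull.  The set $A^*$ of $x$ for which it is conull is Borel and $G$-invariant.  For each $x$, we have $gx \notin A \triangle A^*$ for a.e.\ $g$.  By Fubini, $\mu(g^{-1}(A \triangle A^*)) = 0$ for a.e.\ $g$, so $\mu(A \triangle A^*) = 0$ if $\mu$ is quasi-invariant.
\end{proof}

\begin{lemma}
\label{lm:unique}
Cofinally many good topologies satisfy (ii), with ergodicity in the following strong sense: every Borel function $f$ with $f(g\,\cdot) = f$ a.e.\ for each $g \in G$ is a.e.\ constant.
\end{lemma}
\begin{proof}
For Borel $U, V \subseteq X$, $\gamma \in \Gamma$ and $d, n \in \N$, apply Theorem~\ref{thm:sep} to the restrictions of $c_0, \dotsc, c_d$ to $\Gamma$ and the set
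\[
S_{U,V,\gamma,d,n} := \{x \in U \cap \gamma^{-1} V \mid |c_i(\gamma, x)| \le n \text{ for all } i \le d\},
\]
obtaining a map $q_{U,V,\gamma,d,n}$.  Starting from any good $\tau_0$, choose good topologies $\tau_0 \subseteq \tau_1 \subseteq \dotsb$ with countable bases $\mathcal U_0 \subseteq \mathcal U_1 \subseteq \dotsb$, so that all $q^*_{U,V,\gamma,d,n}$ with $U, V \in \mathcal U_k$ are $\tau_{k+1}$-continuous.  Their join $\tau$ is good, with basis $\mathcal U := \bigcup_k \mathcal U_k$.

Let $\mu, \nu$ be regular measures on a $\tau$-component $C$, conformal for $c^\theta, c^{\theta'}$ respectively, where $\theta, \theta' \in \R^d$.  There are $U, V \in \mathcal U$ meeting $C$ with $\mu(U), \nu(V) < \infty$.  Choose $\gamma$ so that $U \cap \gamma^{-1} V$ meets $C$, and then $n$ so that $S := S_{U,V,\gamma,d,n}$ has $\mu(S) > 0$.  Clearly $\mu(S) < \infty$.  Also $\nu(S) < \infty$, because $\gamma S \subseteq V$ and $c^{\theta'}(\gamma, \cdot)$ is bounded on $S$.  The map $q^*_{U,V,\gamma,d,n}$ is continuous and invariant, hence constant on $C$.  So $\mu, \nu$ are concentrated on the same fiber of $q_{U,V,\gamma,d,n}$, and are equivalent.

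Suppose $A$ is Borel, neither null nor conull, and $\mu(gA \triangle A) = 0$ for all $g$.  Then the restrictions of $\mu$ to $A$ and to its complement are inequivalent regular $c^\theta$-conformal measures on $C$, which we have just ruled out.  This gives ergodicity in the strong sense.  Finally, if $\mu, \nu$ are conformal for the same cocycle, then $f = d\nu/d\mu$ satisfies $f(g\,\cdot) = f$ a.e.\ for each $g$, so is constant.
\end{proof}

Fix a topology $\tau$ as in Lemma~\ref{lm:unique}.  For open $U \subseteq X$, let $R_U$ be the set of components carrying an $\A$-conformal measure $\mu$ with $\mu(U) = 1$.

\begin{lemma}
\label{lm:borel}
$R_U$ is Borel, and such a measure, together with its parameter $\theta$, can be chosen in a Borel way for $C \in R_U$.
\end{lemma}
\begin{proof}
It suffices to treat $\theta \in \R^d$ for one $d$ at a time.  List $\Gamma$ as $1 = \gamma_0, \gamma_1, \dotsc$, and put $B_n := \gamma_n U \setminus \bigcup_{i<n} \gamma_i U$.  For a probability measure $m$ on $U$, define
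\[
\mu_{\theta,m}(A) := \sum_n \int_U 1_{A \cap B_n}(\gamma_n x)\, e^{c^\theta(\gamma_n, x)} \,dm(x).
\]
This measure extends $m$ and is Borel in $(\theta, m)$.  Any $c^\theta$-conformal measure on $\Gamma U$ extending $m$ must equal it.  The sets $X \setminus \Gamma U$ and $\{y \in B_n \mid \max_{i \le d} |c_i(\gamma_n, \gamma_n^{-1} y)| \le k\}$ cover $X$, and have finite measure for all $\mu_{\theta,m}$.  So for a given $g$, the identity \eqref{eq:conf} for $\mu_{\theta,m}$ and $c^\theta$ can be tested on a fixed countable family of indicator functions, and is a Borel condition on $(g, \theta, m)$.  The set of $g$ satisfying it is closed under products, so it is all of $G$ iff it is Haar conull.  Therefore
\[
\{(C, \theta, m) \mid \mu_{\theta,m} \text{ is $c^\theta$-conformal and } p_* m = \delta_C\}
\]
is Borel.  By (ii), its projection to the first two coordinates is injective.  So the image $Q$ is Borel, and $m$ is a Borel function of $(C, \theta) \in Q$.

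By the Arsenin--Kunugui theorem \cite[18.18]{Kec}, a Borel set with $\sigma$-compact sections has a Borel projection and a Borel uniformization.  It thus remains to show that each nonempty section $Q_C$ is $\sigma$-compact.  Choose $\theta^0, \dotsc, \theta^k \in Q_C$ whose affine hull contains $Q_C$.  By (ii), the corresponding measures have the form $\mu, e^{f_1}\mu, \dotsc, e^{f_k}\mu$.  For $t \in \R^k$, put
\[
\theta(t) := \theta^0 + \sum_i t_i (\theta^i - \theta^0), \qquad \nu_t := \exp\Bigl(\sum_i t_i f_i\Bigr) \mu.
\]
For each $g$, we have $\partial f_i(g, \cdot) = (c^{\theta^i} - c^{\theta^0})(g, \cdot)$ a.e., so $\nu_t$ is $c^{\theta(t)}$-conformal.  By ergodicity in the strong sense, any $c^{\theta(t)}$-conformal measure equivalent to $\mu$ is a multiple of $\nu_t$.  Hence $Q_C = \{\theta(t) \mid \nu_t(U) < \infty\}$.  By Fatou's lemma, $t \mapsto \nu_t(U)$ is lower semicontinuous, so this set is $\sigma$-compact.
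\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X = U_0, U_1, \dotsc$ be a basis for $\tau$.  Then $P = R_{U_0}$ and $R = \bigcup_i R_{U_i}$.  Choose a finer Polish topology $\sigma$ on $Y := (X, \tau) \dq G$, with the same Borel sets, in which $R$ and all $R_{U_i}$ are clopen.  Let $\tau'$ be generated by $\tau$ and $p^{-1}(\sigma)$.  Then $(X, \tau')$ is homeomorphic to the graph
\[
\{(x, y) \mid \forall i\, (x \in G U_i \iff y \in p(U_i))\}
\]
of $p$, which is $G_\delta$ in $(X, \tau) \times (Y, \sigma)$.  So $\tau'$ is good.  The map $p : (X, \tau') \to (Y, \sigma)$ is continuous and open, and $\tau, \tau'$ agree on each of its fibers.  Thus the components and the regular measures on them are unchanged, and $(X, \tau') \dq G = (Y, \sigma)$.  This gives (i)--(iii).

For (iv), put $R_i := R_{U_i} \setminus \bigcup_{j<i} R_{U_j}$ and $S := \bigcup_i (U_i \cap p^{-1}(R_i))$.  On $R_i$, use the assignment from Lemma~\ref{lm:borel} for $U_i$.  The last assertion follows from (ii), since an ergodic measure is concentrated on one fiber of $p$.
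\end{proof}

\subsection{Families of uncountable dimension}

The next result applies, for example, to every infinite-dimensional separable Fr\'echet space, as such a space has a continuous linear injection into $\R^\N$.

\begin{proposition}
\label{prop:sharp}
Let $\Gamma \curvearrowright X$ be a Borel action of a countable group with non-smooth orbit equivalence relation $E$.  Let $L \subseteq \R^\N$ be an analytic linear subspace of uncountable dimension.  There is a Borel affine family of cocycles parametrized by $L$ such that, in every good topology, some component carries continuum many mutually singular ergodic probability measures conformal for members of the family.  All members of the family are continuous in every sufficiently fine good topology.
\end{proposition}
\begin{proof}
By the Glimm--Effros dichotomy \cite{HKL}, we may identify a Borel set $K \subseteq X$ with $2^\N$ so that $E|K$ is the relation $E_0$ of eventual equality.  List $\Gamma$ as $\gamma_0, \gamma_1, \dotsc$.  For $x \in \Gamma K$, let $n(x)$ be least such that $r(x) := \gamma_{n(x)}^{-1} x \in K$.  For $s \in \R^\N$, define a cocycle by
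\[
\kappa^s(\gamma, x) := n(x) - n(\gamma x) + \sum_k s_k \bigl(r(\gamma x)_k - r(x)_k\bigr)
\]
on $\Gamma K$, and by $0$ elsewhere.  All the $\kappa^s$ are continuous once $\Gamma K$ is clopen and the countably-valued Borel functions $n(x)$ and $r(\gamma x) - r(x)$ are locally constant.

Say that $s$ \defn{fits} $z \in 2^\N$ if $(2z_k - 1) s_k > k$ for all $k$.  In that case, give each $y \in \Gamma z$ the mass $\exp(-n(y) + \sum_k s_k (r(y)_k - z_k))$.  This is a $\kappa^s$-conformal measure on the orbit of $z$.  Since $y \mapsto (n(y), r(y))$ is injective, its total mass is at most $\sum_n e^{-n} \cdot \prod_k (1 + e^{-k}) < \infty$.

We claim there is a continuous linear map $\Psi : \R^\N \to \R^\N$ such that each $z$ is fitted by some element of $\Psi(L)$.  Write $L = f(\N^\N)$ with $f$ continuous.  Delete from $\N^\N$ all basic open sets whose image spans a space of countable dimension.  There remains a nonempty closed set $W_\emptyset$, each of whose nonempty relatively open subsets has image of uncountable-dimensional span.  Suppose nonempty relatively open $W_t \subseteq W_\emptyset$ have been defined for $t \in 2^k$.  Choose $w_{t0}, w_{t1} \in W_t$ so that all $2^{k+1}$ vectors $f(w_{ti})$ are linearly independent.  Choose a continuous linear functional $\Psi_k$ with $\Psi_k f(w_{ti}) = (2i-1)(k+1)$.  Let $W_{ti}$ be a relatively open neighborhood of $w_{ti}$, of diameter at most $2^{-k}$ and with closure inside $W_t$, on which $(2i-1) \Psi_k f > k$.  Then $\Psi := (\Psi_k)_k$ works: if $w \in \bigcap_k W_{z|k}$, then $\Psi f(w)$ fits $z$.

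Take the family $(\kappa^{\Psi\theta})_{\theta \in L}$.  Every orbit meeting $K$ carries a probability measure conformal for one of its members.  For any good topology, $p|K$ is Borel and $E_0$-invariant, hence constant on a comeager subset of $2^\N$.  So one component contains continuum many of these orbits.
\end{proof}

\section{Compact components}
\label{sec:cpt}

Let $(X, E)$ be a countable Borel equivalence relation, induced by a Borel action of a countable group $\Gamma$.  Recall that $E$ is \defn{aperiodic} if its classes are infinite.  By Nadkarni's theorem (see \cite[\S4.3]{BK}), $E$ is \defn{compressible} iff it has no invariant probability measure.  We write $\lambda$ for the coin-flipping measure on $2^\N$, $\Delta_Y$ for equality on $Y$, $I_\N$ for the relation $\N^2$, and $\oplus$ for disjoint union.

\begin{theorem}
\label{thm:cpt}
Suppose $E$ is aperiodic and not compressible.  Put $Y := \EINV_E$, and let $0 < \eps < 1$.  There are a Polish topology generating the Borel sets of $Y$, a countable group $\Lambda$ of homeomorphisms of $Y \times 2^\N$, a $\Lambda$-invariant $G_\delta$ set $X' \subseteq Y \times 2^\N$, and a Borel isomorphism $\Phi$ from $E$ to the orbit equivalence relation $E_\Lambda|X'$, such that:
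\begin{enumerate}
\item[(i)]  $\Lambda$ preserves each fiber $\{y\} \times 2^\N$, and contains the maps flipping one coordinate of $2^\N$;
\item[(ii)]  $\Phi$ takes each measure $y \in Y$ to $\delta_y \times \lambda$;
\item[(iii)]  the complement of $X'$ is contained in a single fiber;
\item[(iv)]  there is a Borel $K \subseteq X$, of measure $> 1 - \eps$ for every $y \in Y$, on which each element of $\Gamma$ agrees with an element of $\Phi^{-1} \Lambda \Phi$.
\end{enumerate}
If we first discard a suitable invariant Borel subset of $X$ which is null for all $y \in Y$, then we may take $X' = Y \times 2^\N$.
\end{theorem}

\begin{remark}
\label{rmk:fibers}
This yields the last clause of Theorem~\ref{thm:intro-cpt}.  By (i), the components are the fibers of $X'$.  A regular flip-invariant measure on $2^\N$ is finite on a cylinder, hence finite, hence a multiple of $\lambda$.  Finally, $y \mapsto \delta_y \times \lambda$ is a homeomorphism onto its image in the weak topology.
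\end{remark}

The proof uses the following known facts about countable Borel equivalence relations.
\begin{enumerate}
\item[(A)]  An aperiodic $E$ on an uncountable space contains an aperiodic hyperfinite $F$ with $\EINV_F = \EINV_E$ \cite[\S1.4]{FKSV}.
\item[(B)]  Aperiodic non-smooth hyperfinite relations with equally many ergodic invariant probability measures are Borel isomorphic \cite[9.1]{DJK}.
\item[(C)]  Every hyperfinite relation Borel embeds into $E_0$ \cite[7.1]{DJK}, which Borel embeds into every non-smooth relation \cite{HKL}.
\item[(D)]  If $E$ is compressible, then $E \cong E \times I_\N$.  If $A$ is Borel and $E|A$ is compressible, then there is a Borel bijection $A \to [A]_E$ with graph inside $E$ \cite[\S2]{DJK}.
\end{enumerate}
The last two give a standard absorption principle:
\begin{equation}
\label{eq:absorb}
E' \text{ non-smooth, } F' \text{ hyperfinite and compressible} \implies E' \oplus F' \cong E'.
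\end{equation}
Indeed, $\Delta_\N \times F'$ embeds into $E'$ by (C), and by (D) the image may be taken invariant; this summand absorbs one more copy of $F'$.

The plan is to make $\Gamma$ continuous on compact sets of large measure, and to extend it from these sets using only finite changes of coordinates.  The unwanted orbits then form a hyperfinite relation, to which \eqref{eq:absorb} applies.  The idea of enlarging a relation like $E_0$ along a thin closed set comes from \cite{GPS}, and absorption of this kind is used for realization problems in \cite{FKSV}.

\begin{proof}[Proof of Theorem~\ref{thm:cpt}]
By (A) and (B), we may assume that $X = Y \times 2^\N$, that $F := \Delta_Y \times E_0 \subseteq E$, and (after a Borel permutation of $Y$) that the measure $y$ is $\delta_y \times \lambda$.

Fix a Cantor set $M \subseteq 2^\N$ of pairwise $E_0$-inequivalent points.  It is $\lambda$-null, hence nowhere dense.  Let $X_0$ be the union of those $E$-classes which lie in a single fiber and miss $Y \times M$.  This Borel set is conull for each $y$, since $y$ is $\Gamma$-invariant.  Its sections miss the dense set $[M]_{E_0}$, so their compact subsets are nowhere dense.

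By Lemma~\ref{lm:lusin}, there is a Borel $K \subseteq X_0$ with compact sections $K_y$, such that $\lambda(K_y) > 1 - \eps$ and each $\gamma \in \Gamma$ induces a continuous map $K_y \to 2^\N$.  This map is a $\lambda$-preserving homeomorphism between nowhere dense compact sets, and its graph is a Borel function of $y$ by \cite[28.8]{Kec}.  Let $h_{\gamma,y}$ be its extension to $2^\N$ given by Lemma~\ref{lm:extend}.

Put $Z := \Gamma K$ and $N := X \setminus Z$.  By ergodicity, $Z$ is conull for each $y$, so $E|N$ and $F|N$ are compressible.  The sections of $Z$ are meager, so $F|N$ is non-smooth.  Hence the larger countable relation $E|N$ is also non-smooth.

Give $N$ a zero-dimensional good topology (see \cite[\S13]{Kec}).  It then embeds topologically and equivariantly into the shift $(2^\N)^\Gamma$, which we identify with $M$ by a homeomorphism.  We obtain a continuous action $\psi$ of $\Gamma$ on $M$, and an invariant $G_\delta$ set $N' \subseteq M$ with $E_\psi|N' \cong E|N$.  Let $k_\gamma$ be the extension of $\psi_\gamma : M \to M$ given by Lemma~\ref{lm:extend}.

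Fix $y_0 \in Y$.  Choose a Polish topology generating the Borel sets of $Y$, in which $y_0$ is isolated and each map $y \mapsto h_{\gamma,y} \in \mathrm{Homeo}(2^\N)$ is continuous.  Let $\Lambda$ be generated by the following homeomorphisms of $Y \times 2^\N$:
\begin{itemize}
\item  the coordinate flips;
\item  the maps $h_\gamma(y, z) := (y, h_{\gamma,y}(z))$;
\item  the maps acting as $k_\gamma$ on the fiber over $y_0$, and trivially elsewhere.
\end{itemize}
Off $K$ and off $\{y_0\} \times M$ respectively, the generators of the last two kinds keep each point in its $F$-class.  So $E_\Lambda$ is generated by $F$, the pairs $(x, \gamma x)$ with $x \in K$, and the copy of $E_\psi$ on $\{y_0\} \times M$.

Consider the partition of $Y \times 2^\N$ into $Z$, $W := \{y_0\} \times [M]_{E_0}$, and the remainder $H \subseteq N$.  By the preceding description, these sets are $\Lambda$-invariant, and
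\[
E_\Lambda|Z = E|Z, \qquad E_\Lambda|W \cong E_\psi \times I_\N, \qquad E_\Lambda|H = F|H.
\]
The first equation holds because $F \subseteq E$ and every $E$-class in $Z$ meets $K$.  The second holds because $[M]_{E_0}$ is the disjoint union of the images of $M$ under the finite products of flips.

Let $X'$ be the complement of the $\Lambda$-invariant $F_\sigma$ set $\{y_0\} \times [M \setminus N']_{E_0}$.  By (D) and \eqref{eq:absorb},
\[
E_\Lambda|(X' \setminus Z) \cong (E|N \times I_\N) \oplus F|H \cong E|N \oplus F|H \cong E|N.
\]
Together with the identity on $Z$, this gives $\Phi$.  Conditions (i) and (iii) hold by construction.  Conditions (ii) and (iv) hold because $\Phi$ is the identity on $Z$ and $h_\gamma|K = \gamma|K$.

For the final assertion, omit the generators $k_\gamma$.  Then $E_\Lambda = E|Z \oplus F|N$ on all of $Y \times 2^\N$.  By \eqref{eq:absorb}, $F|N$ is isomorphic to the restriction of $E$ to an invariant Borel subset of $N$; discard the rest of $N$.
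\end{proof}

We now include infinite measures, completing the proof of Theorem~\ref{thm:intro-cpt}.

\begin{corollary}
\label{cor:lc}
Let $E$ be arbitrary.  Cofinally many good topologies $\tau$ for $\Gamma \curvearrowright X$ satisfy Theorem~\ref{thm:main} for $\A = \{0\}$ and have the following property.  There are another action of a countable group inducing $E$, and a good topology $\tau'$ for that action, such that:
\begin{enumerate}
\item[(i)]  each $\tau'$-component carries exactly one $\tau'$-regular invariant measure up to scaling, and these are precisely the ergodic $\tau$-regular invariant measures;
\item[(ii)]  with at most one exception, each $\tau'$-component is locally compact, its measure is Radon, and it is compact if that measure is finite.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $\tau, P, R, S, \mu_C$ from Theorem~\ref{thm:main} with $\A = \{0\}$.  An ergodic invariant measure $\mu$ is then $\tau$-regular iff $0 < \mu(S) < \infty$.  If $E$ is smooth, take $\tau$ fine enough that a transversal is open.  Otherwise, take it fine enough that a Borel copy of $E_0$ is open, so that some $\mu_C$ is nonatomic.

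Let $X_a$ be the union of the classes meeting $S$ in a finite nonempty set.  These are exactly the classes whose counting measure is $\tau$-regular, and they include all finite classes.  Since $E|X_a$ is smooth, we may identify $X_a$ with $\bigsqcup_{1 \le n \le \omega} T_n \times n$, with $T_n$ Polish, so that the classes are the discrete sets $\{t\} \times n$.  Finitary permutations of the second coordinate then give (i) and (ii) on $X_a$, with no exception.  If $E$ is smooth, then $X = X_a$ and we are done.

Otherwise, divide $X \setminus X_a$ into its parts $X_f$, $X_\infty$, $N$ lying over $P$, $R \setminus P$, and the complement of $R$.  Put $S_\infty := S \cap X_\infty$.  Call an invariant Borel set \defn{negligible} if it is null for all $\mu_C$; such a set is compressible.  The set $N$ is negligible, and at least one of $X_f, X_\infty$ is not.

If $X_\infty$ is negligible, apply Theorem~\ref{thm:cpt} to all of $X \setminus X_a$.  If not, first treat $X_f$: if it is negligible, add it to $N$; otherwise apply the final assertion of Theorem~\ref{thm:cpt} to it, and add the discarded set to $N$.  It remains to treat $X_1 := X_\infty \cup N$.

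The set $S_1 := S_\infty \cup N$ meets each class in $X_1$ in an infinite set.  An invariant measure on $S_1$ extends uniquely to one on $X_1$ \cite[3.2]{DJK}.  So the ergodic invariant probability measures of $E|S_1$ are exactly the restrictions of the nonatomic infinite $\mu_C$.  Both $X_1 \times \{0\}$ and $S_1 \times \N$ are compressible complete sections of $E|X_1 \times I_\N$.  By (D), there is a Borel bijection between them with graph inside that relation.  It gives an isomorphism $E|X_1 \cong E|S_1 \times I_\N$, taking each invariant measure $\mu$ to the product of $\mu|S_1$ with counting measure.  Now apply Theorem~\ref{thm:cpt} to $E|S_1$, and take the product with the finitary permutations of the discrete space $\N$.  As in Remark~\ref{rmk:fibers}, the regular invariant measures on each component are the multiples of $\lambda$ times counting measure.

In either case, the topological disjoint union of the pieces is as required.
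\end{proof}

\begin{remark}
\label{rmk:fixed}
Each of the two conclusions can fail if the action is kept fixed.

For (i), let Thompson's group $V$ act on $2^\N$ by prefix replacements, and let $\tau$ be any good topology.  Each cylinder is the set of points moved by some element of $V$, so is $\tau$-open.  By generic ergodicity, some component $C$ is comeager in the usual topology.  Suppose $C$ carries a regular invariant measure $\mu$, and take a $\tau$-open $U$ meeting $C$ whose $\tau$-closure has finite measure.  Since $C \subseteq VU$, the set $U$ is comeager (in the usual topology) in some cylinder $A \ne 2^\N$.  Some orbit in $C$ avoids the meager set $A \setminus U$.  That orbit is $\tau$-dense in $C$, so $A \cap C$ lies in the $\tau$-closure of $U$.  Thus $0 < \mu(A) < \infty$.  This is impossible, as elements of $V$ map $A$ onto each of its halves.

For (ii), let $\Gamma$ consist of the homeomorphisms of $2^\N$ which permute the prefixes of some fixed length.  Let it act on $X = \R \times (2^\N \setminus [0^\infty]_{E_0})$ through the second coordinate.  As before, the projection to $2^\N$ is continuous for every good topology.  It takes each nonempty invariant set to a dense proper subset.  So there is no compact component, although there are continuum many ergodic invariant probability measures.
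\end{remark}

\appendix

\section{Compact subsets of the Cantor space}

We begin with the usual parametrized form of Lusin's theorem.

\begin{lemma}
\label{lm:lusin}
Let $Y$ be standard Borel, let $A \subseteq Y \times 2^\N$ be Borel with $\lambda$-conull sections, let $f_0, f_1, \dotsc : Y \times 2^\N \to 2^\N$ be Borel, and let $\eps > 0$.  There is a Borel $K \subseteq A$ with compact sections, such that $\lambda(K_y) > 1 - \eps$ and each $f_n(y, \cdot)$ is continuous on $K_y$, for all $y$.
\end{lemma}
\begin{proof}
Consider the Borel sets $B$ such that, for each $\delta > 0$, there is a Borel $B' \subseteq B$ with compact sections and $\lambda(B_y \setminus B'_y) < \delta$ for all $y$.  They include the algebra generated by products of a Borel set with a clopen set.  They are closed under countable intersections, by using summable errors.  They are closed under increasing unions $B = \bigcup_n B_n$: over each $y$, approximate the first $B_n$ with $\lambda((B \setminus B_n)_y) < \delta/2$.  By the monotone class theorem, every Borel set has this property.

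Apply this, with sufficiently small summable errors, to $A$ and to the sets $B_{n,k,i} := \{x \mid f_n(x)_k = i\}$.  Then $K := A' \cap \bigcap_{n,k} (B'_{n,k,0} \cup B'_{n,k,1})$ works.
\end{proof}

The next lemma is a variant of the Knaster--Reichbach extension theorem \cite{KR} which keeps track of both $\lambda$ and $E_0$.  For earlier measure-preserving extension and back-and-forth arguments, see \cite{OP,Aki}.

\begin{lemma}
\label{lm:extend}
Let $\varphi : K \to K'$ be a homeomorphism between closed nowhere dense subsets of $2^\N$, taking $\lambda|K$ to $\lambda|K'$ (both possibly zero).  Then $\varphi$ extends to a $\lambda$-preserving homeomorphism $h$ of $2^\N$ such that $h(z) \mathrel{E_0} z$ for all $z \notin K$.  One can choose $h$ as a Borel function of the graph of $\varphi$.
\end{lemma}
\begin{proof}
Call a pair $(A, B)$ of nonempty clopen sets \defn{matched} if $\lambda(A) = \lambda(B)$ and $\varphi(A \cap K) = B \cap K'$.  We claim that for every $n$, such a pair can be partitioned into finitely many matched pairs, each of one of two kinds:
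\begin{itemize}
\item  an \defn{active} pair, whose first member meets $K$, and each of whose members lies in a cylinder of length $n$;
\item  a \defn{finished} pair of cylinders $([s], [t])$ with $|s| = |t|$, missing $K$ and $K'$ respectively.
\end{itemize}
Indeed, partition $A \cap K$ into finitely many nonempty relatively clopen sets $K_i$, so that each $K_i$ and each $\varphi(K_i)$ lies in a cylinder of length $n$.  Inside these cylinders, choose pairwise disjoint clopen sets $A'_i$ with $K_i \subseteq A'_i \subseteq A$, and pairwise disjoint clopen sets $B'_i$ with $\varphi(K_i) \subseteq B'_i \subseteq B$.  By nowhere density, there is a dyadic rational $r_i$ with
\[
\lambda(K_i) = \lambda(\varphi(K_i)) < r_i < \min\{\lambda(A'_i), \lambda(B'_i)\}.
\]
Find a clopen $A_i$ with $K_i \subseteq A_i \subseteq A'_i$ and $\lambda(A_i) = r_i$, by taking a clopen neighborhood of $K_i$ of smaller measure and adding cylinders.  Find $B_i$ in the same way.  The pairs $(A_i, B_i)$ are active.  The remainders $A \setminus \bigcup_i A_i$ and $B \setminus \bigcup_i B_i$ have equal measure, so they consist of equally many cylinders of some common length.  Pairing these proves the claim.

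Start from $(2^\N, 2^\N)$, and at stage $n$ apply the claim to every pair which is not yet finished.  Put $h(sz) := tz$ for each finished pair $([s], [t])$, and $h := \varphi$ on $K$.  The diameters of the active sets tend to $0$, so the finished cylinders partition the complements of $K$ and of $K'$.  Hence $h$ is a $\lambda$-preserving bijection, which maps $A$ onto $B$ for every pair $(A, B)$ in the construction.  It is therefore continuous at the points of $K$, and it is clearly continuous elsewhere.

Each stage chooses a finite list of clopen sets, subject to conditions which are Borel in the graph of $\varphi$.  Taking the first admissible list in a fixed enumeration makes $h$ a Borel function of that graph.
\end{proof}

\begin{thebibliography}{FKSV}

\bibitem[Aki]{Aki} E.~Akin, \emph{Good measures on Cantor space}, Trans. Amer. Math. Soc. \textbf{357} (2005), 2681--2722.

\bibitem[BK]{BK} H.~Becker and A.~S.~Kechris, \emph{The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

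\bibitem[Che]{Che} R.~Chen, \emph{Decompositions and measures on countable Borel equivalence relations}, arXiv:1801.02767.

\bibitem[Com]{Com} F.~Comets, \emph{On consistency of a class of estimators for exponential families of Markov random fields on the lattice}, Ann. Statist. \textbf{20} (1992), 455--468.

\bibitem[Dit]{Dit} A.~Ditzen, \emph{Definable equivalence relations on Polish spaces}, Ph.D. thesis, Caltech, 1992.

\bibitem[DJK]{DJK} R.~Dougherty, S.~Jackson, and A.~S.~Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

\bibitem[FKSV]{FKSV} J.~R.~Frisch, A.~S.~Kechris, F.~Shinko, and Z.~Vidny\'anszky, \emph{Realizations of countable Borel equivalence relations}, arXiv:2109.12486.

\bibitem[GPS]{GPS} T.~Giordano, I.~Putnam, and C.~Skau, \emph{Affable equivalence relations and orbit structure of Cantor dynamical systems}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 441--475.

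\bibitem[GS]{GS} G.~Greschonig and K.~Schmidt, \emph{Ergodic decomposition of quasi-invariant probability measures}, Colloq. Math. \textbf{84/85} (2000), 495--514.

\bibitem[Han]{Han} G.~Hansel, \emph{Strict uniformity in ergodic theory}, Math. Z. \textbf{135} (1974), 221--248.

\bibitem[HKL]{HKL} L.~A.~Harrington, A.~S.~Kechris, and A.~Louveau, \emph{A Glimm--Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. \textbf{3} (1990), 903--928.

\bibitem[Jew]{Jew} R.~I.~Jewett, \emph{The prevalence of uniquely ergodic systems}, J. Math. Mech. \textbf{19} (1970), 717--729.

\bibitem[Kec]{Kec} A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[KR]{KR} B.~Knaster and M.~Reichbach, \emph{Notion d'homog\'en\'eit\'e et prolongements des hom\'eomorphies}, Fund. Math. \textbf{40} (1953), 180--193.

\bibitem[Kri]{Kri} W.~Krieger, \emph{On unique ergodicity}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., vol.~II, 1972, 327--346.

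\bibitem[Mil]{Mil} B.~D.~Miller, \emph{On the existence of cocycle-invariant Borel probability measures}, arXiv:2002.09294.

\bibitem[OP]{OP} J.~C.~Oxtoby and V.~S.~Prasad, \emph{Homeomorphic measures in the Hilbert cube}, Pacific J. Math. \textbf{77} (1978), 483--497.

\end{thebibliography}

\end{document}
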